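\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Backward Orbits of Critical Points: A Short Proof]{A Short Proof of Juul's Theorem on Backward Orbits of Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Juul's theorem that, for the generic monic polynomial $f$ of degree $d\geq 2$, the Galois group of $f'\circ f^n$ is the wreath product $S_{d-1}[[S_d]^n]$. We construct a disc of trinomials whose monodromy is the full symmetric group on one fiber of $f$ and is trivial on all the other roots.
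\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $d\geq 2$, and let
\[f(x)=x^d+s_1x^{d-1}+\dots+s_{d-1}x+t,\]
where the coefficients are indeterminates. Write $K_{s,t}=K(s_1,\dots,s_{d-1},t)$, and write $f^n$ for the $n$-th iterate of $f$. The roots of $f'\circ f^n$ are the points that reach a critical point of $f$ after $n$ steps. They are the leaves of a rooted tree with automorphism group $S_{d-1}[[S_d]^n]$, where $[S_d]^n$ is the $n$-fold wreath power of $S_d$. The following theorem says that every automorphism of this tree comes from a field automorphism. It is due to Juul \cite[Theorem 1.1]{Juul}, who states it for number fields $K$.

\begin{theorem}\label{thm:main}
For all $d\geq 2$ and $n\geq 0$,
\[\Gal\left(K_{s,t}\left((f'\circ f^n)^{-1}(0)\right)/K_{s,t}\right)\cong S_{d-1}[[S_d]^n].\]
\end{theorem}

The subgroup fixing the critical points is described in \cite[Proposition 1.2]{Juul}.

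\begin{corollary}\label{cor:main}
The Galois group of $f'\circ f^n$ over $K_{s,t}((f')^{-1}(0))$ is the direct product of $d-1$ copies of $[S_d]^n$.
\end{corollary}

Juul combines this corollary with the theorems of Hilbert and Chebotarev to bound the density of primes at which a typical polynomial has a finite attracting cycle, and so obtains cases of the Dynamical Mordell-Lang Conjecture for split maps. A recent preprint of Zhang \cite{Zhang} treats that conjecture for all split maps by constructing one Galois element without fixed points, rather than by computing the group.

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. The only earlier proof we know is the original one, which has three stages. First, an irreducibility result for critical orbit relations and a formula for discriminants of iterates produce a transposition in an inertia group. Next, the group of a single fiber of $f$ is shown to be $S_d$. This uses Capelli's lemma, an induction on $p$-adic Newton polygons for specializations that depend on the parity of $d$, and a criterion for generating $S_d$. Finally, a normal subgroup argument shows that different fibers are independent.

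We replace all three stages by one construction. Start from a polynomial $x^d+c$ for which $0$ has exact period $n$, and perturb it to $x^d-d\eps^{d-1}x+a$. The critical points move apart by distances of order $\eps$, while the critical values stay within $O(\eps^d)$ of each other. Because of this difference in scale, varying $a$ lets one vertex of the tree travel around all the critical values while no other vertex meets any of them. The resulting monodromy is a full copy of $S_d$ supported on one fiber, and its conjugates supply the next level of the wreath product. The argument is the same for every $d\geq 2$.

The closest precedent for this method is due to Fakhruddin \cite[Lemmas 4.2 and 4.3]{Fakhruddin}. He perturbs the same polynomials $x^d+c$ in a different two-parameter family, and uses Gleason's lemma to find a cyclic monodromy in a fiber, in order to prove transitivity on preperiodic points. Building a wreath product one level at a time from ramification confined to one fiber goes back to Odoni \cite{Odoni}; see also \cite[Theorem 3.1]{JKMT}. The lemmas of Section \ref{section:preliminaries} are all classical. What we add is the rescaled family of Section \ref{section:proof} and the separation of scales in Lemma \ref{lemma:separation}.

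Section \ref{section:arboreal} describes the tree, Section \ref{section:preliminaries} recalls three standard lemmas with their proofs, and Section \ref{section:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{The Arboreal Representation}\label{section:arboreal}

For a polynomial $\varphi$ of degree $d$ and $m\geq 0$, let $R_m(\varphi)$ be the set of roots of $\varphi'\circ\varphi^m$. Thus $R_0(\varphi)$ is the set of critical points and $R_{m+1}(\varphi)=\varphi^{-1}(R_m(\varphi))$. We abbreviate $R_m(f)$ to $R_m$, and put
\[G_n=\Gal(K_{s,t}(R_n)/K_{s,t}).\]
The polynomial $f'/d$ is the general monic polynomial of degree $d-1$ over $K(t)$. Hence $|R_0|=d-1$ and $G_0=S_{d-1}$.

If $\beta,\beta'\in R_0$ and $m\geq 1$, then $f^m(\beta)-\beta'$ is a monic polynomial in $t$ of degree $d^{m-1}$ with coefficients algebraic over $K(s_1,\dots,s_{d-1})$, so it is nonzero. Therefore the sets $R_m$ are pairwise disjoint and contain no critical value of $f$, and $|R_m|=(d-1)d^m$.

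Let $T_n$ be the tree whose vertices are a root and the points of $R_0\cup\dots\cup R_n$. The root is joined to each point of $R_0$, and each $x\in R_m$ with $m\geq 1$ is joined to $f(x)$. Then $\Aut(T_n)\cong S_{d-1}[[S_d]^n]$, where automorphisms are required to fix the root. Since $G_n$ commutes with $f$ and acts faithfully on $R_n$, we regard it as a subgroup of $\Aut(T_n)$.

For $n\geq 1$ and $\gamma\in R_{n-1}$, let $\Sigma_\gamma\cong S_d$ be the group of automorphisms of $T_n$ that fix every vertex outside $f^{-1}(\gamma)$. Then
\begin{equation}\label{eq:kernel}
\ker\bigl(\Aut(T_n)\to\Aut(T_{n-1})\bigr)=\prod_{\gamma\in R_{n-1}}\Sigma_\gamma ,
\end{equation}
and $\sigma\Sigma_\gamma\sigma^{-1}=\Sigma_{\sigma(\gamma)}$ for all $\sigma\in\Aut(T_n)$.

\section{Preliminary Results}\label{section:preliminaries}

Identify $\bC^d$ with the space of monic complex polynomials of degree $d$, with coordinates $s_1,\dots,s_{d-1},t$. Let $U_n\subseteq\bC^d$ be the open set of those $\varphi$ for which $\varphi'\circ\varphi^n$ has only simple roots. We need the easy half of the comparison between monodromy groups and Galois groups.

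\begin{lemma}\label{lemma:monodromy}
Let $K\subseteq\bC$ and $\varphi\in U_n$. The sets $R_m$, $m\leq n$, can be identified with the sets $R_m(\varphi)$ so that $f$ corresponds to $\varphi$, and so that the permutation of $R_n(\varphi)$ obtained by following the roots along any loop in $U_n$ based at $\varphi$ belongs to $G_n$.
\end{lemma}

\begin{proof}
By the implicit function theorem, the roots of $f'\circ f^n$ may be taken to be germs of holomorphic functions at $\varphi\in\bC^d$. They generate a splitting field over $K_{s,t}$ inside the field of meromorphic germs, and evaluation at $\varphi$ gives the identifications. Analytic continuation along a loop in $U_n$ permutes these roots and preserves every polynomial relation among them over $K[s_1,\dots,s_{d-1},t]$. It therefore defines an element of $G_n$.
\end{proof}

The next lemma is a case of Hilbert's theorem on Morse polynomials; see \cite[Section 4.4]{Serre}. Put
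\[g(y)=y^d-dy,\qquad D=\{w\in\bC:|w|<d\}.\]
The critical points of $g$ are the $(d-1)$-st roots of unity $\zeta$, and they are simple. The critical values $g(\zeta)=(1-d)\zeta$ are distinct and nonzero, and they lie in $D$. Let $V$ be the set of these values.

\begin{lemma}\label{lemma:morse}
Following the roots of $g(y)=w$ along loops in $D\setminus V$ based at $w=0$ gives every permutation of $g^{-1}(0)$.
\end{lemma}

\begin{proof}
The inclusion $D\setminus V\subset\bC\setminus V$ is a homotopy equivalence, so we may use all loops in $\bC\setminus V$. The monodromy group is transitive because $\bC\setminus g^{-1}(V)$ is connected. It is generated by loops around the individual points of $V$. These act as transpositions, since each point of $V$ has exactly one critical point above it and that point is simple. A transitive subgroup of $S_d$ generated by transpositions is $S_d$.
\end{proof}

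Finally, let $P_m(a)$ be the image of $0$ under the $m$-th iterate of $x^d+a$, so that $P_1=a$ and $P_{m+1}=P_m^d+a$. The simplicity of the roots of $P_n$ is known as Gleason's lemma; see \cite[Appendix]{Epstein}. The consequence below is also used in \cite[Section 4]{Fakhruddin}.

\begin{lemma}\label{lemma:gleason}
For each $n\geq 1$, the polynomial $P_n$ has a simple root $c\in\bC$ such that $P_m(c)\neq 0$ for $1\leq m<n$.
\end{lemma}

\begin{proof}
The polynomial $P_n\in\bZ[a]$ is monic of degree $d^{n-1}$, and $P_n'\in 1+d\,\bZ[a]$. Every root of $P_n$ is an algebraic integer, so a common root of $P_n$ and $P_n'$ would make $1/d$ an algebraic integer. Thus $P_n$ has $d^{n-1}$ simple roots. The product $P_1\cdots P_{n-1}$ has degree $(d^{n-1}-1)/(d-1)<d^{n-1}$, so it cannot vanish at all of them.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Fix $n\geq 1$ and take $c$ from Lemma \ref{lemma:gleason}. Consider the trinomials
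\[h_{\eps,a}(x)=x^d-d\eps^{d-1}x+a,\]
which satisfy $h_{\eps,a}(\eps y)=a+\eps^dg(y)$. At $\eps=u=0$ the equation
\[h_{\eps,a}^{\,n-1}(a+u)=\eps\]
becomes $P_n(a)=0$, of which $c$ is a simple root. By the implicit function theorem, the equation has a holomorphic solution $a=a(\eps,u)$ near $(0,0)$ with $a(0,0)=c$. For small $\eps>0$ and all $w\in D$, we may therefore define
\[a_w=a(\eps,\eps^dw),\qquad \varphi_w=h_{\eps,a_w},\qquad \gamma_w=a_w+\eps^dw.\]
These depend holomorphically on $w$, and by construction
\begin{equation}\label{eq:family}
\varphi_w^{n-1}(\gamma_w)=\eps,\qquad \varphi_w(\eps y)-\gamma_w=\eps^d\bigl(g(y)-w\bigr).
\end{equation}
The critical points of $\varphi_w$ are the $d-1$ points $\eps\zeta$ with $\zeta^{d-1}=1$. In particular $\gamma_w\in R_{n-1}(\varphi_w)$. We now show that $\gamma_w$ is the only vertex below the top level that can meet a critical value.

\begin{lemma}\label{lemma:separation}
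If $\eps>0$ is small enough, the following holds for every $w\in D$. If $1\leq m\leq n$ and $v\in R_{m-1}(\varphi_w)$ is a critical value of $\varphi_w$, then $m=n$ and $v=\gamma_w$.
\end{lemma}

\begin{proof}
The hypothesis means that $v=\varphi_w(\eps\zeta)$ and
\begin{equation}\label{eq:collision}
\varphi_w^{m-1}(v)=\eps\zeta'
\end{equation}
for some $(d-1)$-st roots of unity $\zeta,\zeta'$. All limits below are taken as $\eps\to0$. They are uniform in $w$, $\zeta$ and $\zeta'$, because $D$ is bounded. We have $\varphi_w\to h_{0,c}$ coefficientwise, $v\to c$, and $\gamma_w\to c$.

If $m<n$, the left side of \eqref{eq:collision} tends to $P_m(c)\neq0$ and the right side tends to $0$. So $m=n$ once $\eps$ is small.

Write $\varphi_w^{n-1}(X)-\varphi_w^{n-1}(Y)=(X-Y)Q(X,Y)$, where $Q$ is a polynomial whose coefficients are polynomials in $\eps$ and $a_w$. By continuity and the chain rule,
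\[Q(v,\gamma_w)\longrightarrow (h_{0,c}^{\,n-1})'(c)=\prod_{k=1}^{n-1}d\,P_k(c)^{d-1}\neq 0.\]
Substituting $(X,Y)=(v,\gamma_w)$, using \eqref{eq:family} and \eqref{eq:collision}, and dividing by $\eps$, we get
\[\zeta'-1=\eps^{d-1}\bigl(g(\zeta)-w\bigr)\,Q(v,\gamma_w).\]
The right side tends to $0$ because $d\geq2$, while the left side lies in a fixed finite set. So both sides vanish when $\eps$ is small. Since $Q(v,\gamma_w)\neq0$ for small $\eps$, it follows that $g(\zeta)=w$, and then $v=\gamma_w$ by \eqref{eq:family}.
\end{proof}

\begin{proposition}\label{prop:one_fiber}
If $K\subseteq\bC$ and $n\geq1$, then $\Sigma_\gamma\subseteq G_n$ for some $\gamma\in R_{n-1}$.
\end{proposition}

\begin{proof}
Fix $\eps$ as in Lemma \ref{lemma:separation}, and let $w\in D$. Every point of $R_m(\varphi_w)$ with $m<n-1$ has $d$ distinct preimages, so $|R_{n-1}(\varphi_w)|=(d-1)d^{n-1}$. Every point of $R_{n-1}(\varphi_w)$ other than $\gamma_w$ also has $d$ distinct preimages. Hence the set
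\[B_w=R_n(\varphi_w)\setminus\varphi_w^{-1}(\gamma_w)\]
has exactly $(d-1)d^n-d$ elements. They are roots of the polynomial
\[\frac{\varphi_w'(\varphi_w^n(x))}{\varphi_w(x)-\gamma_w},\]
which has exactly that degree, has leading coefficient $d$, and depends holomorphically on $w$. So they are all of its roots, and they are simple for every $w\in D$. As $D$ is simply connected, the points of $B_w$ are given by single-valued holomorphic functions on $D$.

By \eqref{eq:family}, the rest of $R_n(\varphi_w)$ is the fiber
\[\varphi_w^{-1}(\gamma_w)=\eps\, g^{-1}(w).\]
For $w\in D\setminus V$ it has $d$ elements, so $\varphi_w\in U_n$. Thus loops in $D\setminus V$ based at $0$ give loops in $U_n$ based at $\varphi_0$. They fix $B_0$ pointwise, and by Lemma \ref{lemma:morse} they induce every permutation of $\varphi_0^{-1}(\gamma_0)$. Lemma \ref{lemma:monodromy} now gives $\Sigma_\gamma\subseteq G_n$, where $\gamma\in R_{n-1}$ corresponds to $\gamma_0$.
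\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $K$ is a subfield of $\bC$; this covers all number fields. We show by induction that $G_n=\Aut(T_n)$. The case $n=0$ was noted in Section \ref{section:arboreal}. For $n\geq1$, restriction maps $G_n$ onto $G_{n-1}=\Aut(T_{n-1})$, so $G_n$ is transitive on $R_{n-1}$. By Proposition \ref{prop:one_fiber}, $G_n$ contains one of the groups $\Sigma_\gamma$, and by conjugation it contains all of them. So $G_n$ contains the kernel \eqref{eq:kernel} and surjects onto $\Aut(T_{n-1})$, which gives $G_n=\Aut(T_n)$.

For general $K$, let $\Psi$ be the minimal polynomial of a primitive element of $\bQ_{s,t}(R_n)/\bQ_{s,t}$. It has degree $|\Aut(T_n)|$, and the theorem for $K$ is equivalent to the irreducibility of $\Psi$ over $K_{s,t}$. A proper factorization would involve only a finitely generated subfield of $K$. Such a field embeds in $\bC$, so no proper factorization exists.
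\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The group in question is the pointwise stabilizer of $R_0$ in $G_n=\Aut(T_n)$. This is the product of the automorphism groups of the $d-1$ subtrees rooted at the critical points, and each of these groups is $[S_d]^n$.
\end{proof}

\end{document}
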